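\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\vd}{\mathsf{vd}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\ec}{\mathsf{ec}}
\newcommand{\ea}{\mathsf{ea}}
\newcommand{\prob}{\textnormal{G$\boxtimes$MP$\varphi$}}

\title{A Short Proof of the Meta-Theorem for\\ Graph Modification to Planarity and FOL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\boxtimes$ be {\sf vertex deletion}, {\sf edge deletion}, {\sf edge contraction}, or {\sf edge addition}, and let $\varphi$ be a sentence of First-Order Logic. Fomin, Golovach, Stamoulis, and Thilikos proved that one can decide in time $f(k,|\varphi|)\cdot n^2$ whether $k$ applications of $\boxtimes$ turn an $n$-vertex graph into a planar model of $\varphi$. We give a short proof of this theorem, with the same running time and a computable $f$, that treats the four operations together. We apply Gaifman's theorem {\sl before} the modification, so that a solution becomes a single tuple of vertices with a local property. An irrelevant vertex is then found by one use of the pigeonhole principle on the concentric squares of one grid. The facts about planarity that this requires follow from Euler's formula and from the classical criterion on the bridges of a cycle.
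\end{abstract}

\noindent{\bf Keywords:} Graph modification, algorithmic meta-theorems, first-order logic, irrelevant vertices, planarity.

\section{Introduction}

An algorithmic meta-theorem supplies an efficient algorithm for every problem that can be described in a given logic, provided that the input has a suitable structure. The model example is Courcelle's theorem~\cite{Courcelle} on Monadic Second-Order Logic (MSOL) and graphs of bounded treewidth. This paper is about a meta-theorem of Fomin, Golovach, Stamoulis, and Thilikos~\cite{FGST} that joins two lines of research.

\medskip\noindent\textbf{First-order logic on sparse graphs.}
Sentences of First-Order Logic (FOL) can be evaluated in linear time on graphs of bounded degree~\cite{Seese} and on planar graphs~\cite{FrickGrohe}, and in almost linear time on nowhere dense classes~\cite{GKS}. These algorithms exploit the locality of FOL~\cite{Gaifman}. Planarity is not expressible in FOL, so they cannot be asked to make a graph planar.

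\medskip\noindent\textbf{Graph planarization.}
For fixed $k$, one can decide whether deleting $k$ vertices makes a graph planar in quadratic time, as shown by Marx and Schlotter~\cite{MarxSchlotter}, and even in linear time~\cite{Kawarabayashi,JLS}. Edge contractions were treated in~\cite{GHP}, and replacements of small subgraphs in~\cite{FGT19}. The common tool is the irrelevant vertex technique of Robertson and Seymour~\cite{RS}. A vertex that is irrelevant for planarity may, however, change the truth value of a first-order sentence.

\medskip\noindent\textbf{Combining the two.}
The proof in~\cite{FGST} overcomes this by applying Gaifman's theorem to the modified graph. It must then follow the scattered witnesses of all basic local sentences while the modification changes. To do so, it computes signatures and characteristics for many disjoint walls, and it moves the modification and the witnesses among three equivalent walls. The method was later extended to much stronger logics on minor-closed classes~\cite{Compound,FOLDP,CMSOtw}. The theorem can also be deduced from the results in~\cite{FOLDP,CMSOtw}, or with a cubic running time from~\cite{SSSTV}, but these rest on the Flat Wall Theorem and on rerouting theorems for linkages.

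\medskip\noindent\textbf{Our results.}
We give a new and short proof of the main theorem of~\cite{FGST}.

\smallskip\noindent\textbf{Theorem} (Informal) {\em One can decide in time $f(k,|\varphi|)\cdot n^2$ whether $k$ vertex deletions (or edge deletions, contractions, or additions) turn a graph into a planar model of the FOL-sentence $\varphi$.}

\smallskip
The simplification has three sources.
\begin{enumerate}
\item We apply Gaifman's theorem to the {\sl input} graph, with the modification as a tuple of free variables. The global sentences of the normal form then do not depend on the modification, and we evaluate them once. No scattered sets remain to be followed.
\item We work in a single grid. The set of MSOL-types of the tuples in its central square of radius $s$ grows with $s$, so it is constant on a long interval. Every solution can be pulled inwards across this interval, which leaves a band that no solution needs. This replaces the signatures, the characteristics, and the exchanges between walls.
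\item We keep track of no embeddings. The bridge criterion gives a gluing lemma for planar graphs, and Euler's formula gives a part of the grid that is not adjacent to the apex vertices.
\end{enumerate}

The outer scheme is that of~\cite{FGST}: find an apex set, contract to a triangulated grid, shrink a set of annotated vertices, delete an irrelevant vertex, and finish with Courcelle's theorem. Our Lemma~\ref{lem:collar} plays the role of their gluing lemma for annuli. Keeping representative partial solutions in nested disks, and then deleting a vertex from a solution-free region, is an idea of Golovach, Stamoulis, and Thilikos~\cite{GST}. Working in a grid-like region of bounded treewidth goes back at least to~\cite{GKMT}, and logical types are used to find irrelevant vertices in~\cite{FOLDP,CMSOtw}. That a well-attached apex must be deleted is an argument from~\cite{MarxSchlotter}. Evaluating the global part of a Gaifman normal form first is standard in query evaluation~\cite{Frick}.

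We use no lemma of~\cite{FGST} and none of its generalizations. The results that we quote are stated as Propositions~\ref{prop:gaifman}--\ref{prop:bridges}. Two of them are older special cases of the theorem: planar vertex deletion, which is also quoted in~\cite{FGST}, and FOL model checking on planar graphs. Both serve only for preprocessing and for the case $k=0$.

\section{Problem definition and preliminaries}

Graphs are finite and simple, and $n$ is the number of vertices of the input. A vertex set is {\em connected} if it is non-empty and induces a connected subgraph. Two disjoint vertex sets are {\em adjacent} if some edge joins them. The {\em neighbors} of a set are the vertices outside it that are adjacent to it. We write $\tw$ for treewidth. The notation $\Oh_{k,|\varphi|}(\cdot)$ hides a factor that is a computable function of the subscripts. In MSOL we quantify over vertices and vertex sets.

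\subsection{Modifications on graphs}

Let $\boxtimes\in\{\vd,\ed,\ec,\ea\}$ stand for vertex deletion, edge deletion, edge contraction, or edge addition. The operation applies to vertices in the first case, to edges in the next two, and to pairs of distinct non-adjacent vertices in the last. We write $G\boxtimes S$ for the result of applying it to all members of a set $S$.

\begin{center}
\fbox{\begin{minipage}{13.5cm}
{\sc Graph $\boxtimes$-Modification to Planarity and $\varphi$} (\prob)\\
{\bf Input:} A graph $G$ and an integer $k\geq 0$.\\
{\bf Question:} Does $\boxtimes$ apply to some set $S$ of $k$ objects of $G$ for which $G\boxtimes S$ is planar and satisfies $\varphi$?
\end{minipage}}
\end{center}

\begin{theorem}[\cite{FGST}]\label{thm:main}
For each of the four operations $\boxtimes$ and each FOL-sentence $\varphi$, the problem \prob\ can be solved in time $\Oh_{k,|\varphi|}(n^2)$.
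\end{theorem}

The version with at most $k$ operations follows by trying $0,\ldots,k$.

We encode $S$ as a tuple $\bar x$ of $\ell$ vertices. If $\boxtimes=\vd$, then $\ell=k$ and $\bar x$ lists $S$. Otherwise $\ell=2k$ and $S$ consists of the {\em pairs} $\{x_1,x_2\},\ldots,\{x_{2k-1},x_{2k}\}$ of $\bar x$. A tuple is {\em valid} in a graph $H$ if it encodes $k$ distinct objects to which $\boxtimes$ applies. This is a quantifier-free condition. For a valid tuple we write $H\boxtimes\bar x$ for $H\boxtimes S$. The following is immediate for each operation.

\begin{observation}\label{obs:sub}
Let $\bar x$ be valid in $H$ and let $Z$ be the set of its entries. Then $H\boxtimes\bar x$ contains a copy of $H\setminus Z$. For every vertex $a$, it even contains a copy of $H\setminus(Z\setminus\{a\})$, unless $\boxtimes=\vd$ and $a\in Z$.
\end{observation}

The vertices, equality, and adjacency of $H\boxtimes\bar x$ are FOL-definable in $H$ from $\bar x$. For contraction, two vertices count as equal if they coincide or are linked by a path of pairs of $\bar x$, and two distinct classes are adjacent if some of their members are. Substitute these definitions in $\varphi$ and in the MSOL-sentence that excludes $K_5$ and $K_{3,3}$ as minors; for contraction, let the set variables range over unions of classes. We obtain an FOL-formula $\beta(\bar x)$ and an MSOL-formula $\pi(\bar x)$ such that, for every graph $H$ and every valid $\bar x$,
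\[
H\models\beta(\bar x)\iff H\boxtimes\bar x\models\varphi,
\qquad\qquad
H\models\pi(\bar x)\iff H\boxtimes\bar x\text{ is planar}.
\]

\subsection{Gaifman's theorem and other tools}

The {\em $r$-neighborhood} of a tuple in a graph is the subgraph induced by the vertices at distance at most $r$ from one of its entries. A formula $\psi(\bar x)$ is {\em $r$-local} if, in every graph, a tuple satisfies it exactly when it does so in its $r$-neighborhood. An $r$-local formula is also $r'$-local for all $r'\geq r$.

\begin{proposition}[\cite{Gaifman}]\label{prop:gaifman}
From an FOL-formula $\beta(\bar x)$ one can compute an integer $r$ and an equivalent Boolean combination of FOL-sentences and $r$-local FOL-formulas in the variables $\bar x$.
\end{proposition}

\begin{proposition}[\cite{FrickGrohe}]\label{prop:fg}
An FOL-sentence $\theta$ can be evaluated on a planar graph with unary predicates in time $\Oh_{|\theta|}(n)$.
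\end{proposition}

\begin{proposition}[\cite{Bodlaender,Courcelle,FFG}]\label{prop:courcelle}
One can test in time $\Oh_w(n)$ whether a graph has treewidth at most $w$. Given such a graph, possibly with unary predicates, and an MSOL-formula $\theta$, one can find values of the free vertex and set variables that satisfy $\theta$, or report that there are none, in time $\Oh_{w,|\theta|}(n)$.
\end{proposition}

Two tuples of the same length have the same {\em $q$-type} in a graph if they satisfy the same MSOL-formulas of quantifier rank at most $q$. The empty tuple is allowed. We need the Feferman--Vaught theorem for disjoint unions.

\begin{proposition}[see \cite{Makowsky}]\label{prop:fv}
From $q$ and $\ell$ one can compute a finite list of MSOL-formulas that contains a defining formula for every $q$-type of tuples of length at most $\ell$. If $\bar u$ and $\bar u'$ have the same $q$-type in $K$, and $\bar z$ is a tuple of a graph $O$, then $\bar u\bar z$ and $\bar u'\bar z$ have the same $q$-type in the disjoint union of $K$ and $O$.
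\end{proposition}

\begin{proposition}[\cite{JLS}]\label{prop:jls}
In time $\Oh_k(n)$ one can find a set of at most $k$ vertices whose deletion makes a given graph planar, or report that there is none.
\end{proposition}

\subsection{An equivalent formulation}

The first lemma makes the first-order part of the problem local.

\begin{lemma}\label{lem:local}
Given $G$, $k\geq1$, and a set $A$ of at most $2k$ vertices such that $G\setminus A$ is planar, one can compute in time $\Oh_{k,|\varphi|}(n)$ an integer $r\geq3$ and an $r$-local FOL-formula $\psi(\bar x)$ such that
\begin{itemize}
\item in every graph, only valid tuples satisfy $\psi$, and
\item a valid tuple $\bar x$ of $G$ satisfies $\psi$ if and only if $G\boxtimes\bar x\models\varphi$.
\end{itemize}
Both $r$ and $|\psi|$ are bounded by a computable function of $k$ and $|\varphi|$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:gaifman} to $\beta$, taking $r\geq3$. Replace each sentence in the Boolean combination by its truth value in $G$, and add the validity of $\bar x$ as a conjunct. To find these truth values, delete all edges incident with $A$ and, for each $a\in A$, introduce unary predicates for $\{a\}$ and for the neighbors of $a$ in $G$. The resulting graph is planar, and the adjacency of $G$ is quantifier-free definable in it. So Proposition~\ref{prop:fg} applies.
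\end{proof}

Once $\psi$ has been computed, it stays fixed while the graph shrinks. For a graph $H$ and $R\subseteq V(H)$, a {\em solution} of $(H,R)$ is a tuple $\bar x\in R^\ell$ such that
\[
H\models\psi(\bar x)\wedge\pi(\bar x).
\]
Thus $(G,k)$ is a {\sf yes}-instance of \prob\ if and only if $(G,V(G))$ has a solution.

\section{The algorithm}

We state two lemmata and derive Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:grid} and~\ref{sec:vertex}.

\subsection{Two main lemmata}

For $z\in\mathbb{Z}^2$, let $\|z\|=\max\{|z_1|,|z_2|\}$. A {\em flat grid of radius $h$} in a graph $H$ is a family of disjoint connected sets $V_z$, called {\em cells} and indexed by the $z\in\mathbb{Z}^2$ with $\|z\|\leq h$, such that
\begin{enumerate}[(F1)]
\item $V_z$ and $V_{z'}$ are adjacent whenever $|z_1-z_1'|+|z_2-z_2'|=1$,
\item if $\|z\|<h$, then every neighbor of $V_z$ in $H$ lies in a cell $V_{z'}$ with $\|z-z'\|=1$, and
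\item the subgraph induced by the union of the cells, called the {\em compass}, is planar.
\end{enumerate}
A vertex $a$ is {\em forced} in $H$ if $H\setminus Z$ is non-planar for every set $Z$ of at most $2k$ vertices with $a\notin Z$.

\begin{lemma}\label{lem:grid}
From $k,h\geq1$ one can compute an integer $w\geq1$ for which the following algorithm exists.

\smallskip\noindent{\bf Find\_Grid}$(H,A,Q,T)$\\
{\sl Input:} a graph $H$ and disjoint vertex sets $A,Q,T$ such that $|A|\leq2k$, $H\setminus A$ is planar, $Q$ is connected, $\tw(H[Q])=w$, $T$ is connected or empty, and all neighbors of $Q$ lie in $A\cup T$.\\
{\sl Output:} either a vertex of $A$ that is forced in $H$, or a flat grid of radius $h$ in $H$ whose cells are subsets of $Q$.

\smallskip\noindent Its running time is $\Oh_{k,h}(n)$.
\end{lemma}

\begin{lemma}\label{lem:vertex}
From $k$, $r$, and $\psi$ one can compute an integer $h\geq1$ for which the following algorithm exists.

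\smallskip\noindent{\bf Find\_Vertex}$(H,R,(V_z),w)$\\
{\sl Input:} a graph $H$, a set $R\subseteq V(H)$, and a flat grid $(V_z)$ of radius $h$ in $H$ whose compass $K$ has treewidth at most $w$.\\
{\sl Output:} a vertex $v$ of $K$ and a set $R'\subseteq R\setminus\{v\}$ such that $(H,R)$ has a solution if and only if $(H\setminus v,R')$ has one.

\smallskip\noindent Its running time is $\Oh_{k,r,|\psi|,w}(n)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

We use induction on $k$. For $k=0$, test planarity and apply Proposition~\ref{prop:fg}. Let $k\geq1$. Use Proposition~\ref{prop:jls} to find a set $A$ of at most $2k$ vertices such that $G\setminus A$ is planar. If there is none, the answer is {\sf no} by Observation~\ref{obs:sub}. Otherwise $G$ has $\Oh_k(n)$ edges. Compute $r$ and $\psi$ by Lemma~\ref{lem:local}, then $h$ by Lemma~\ref{lem:vertex}, and then $w$ by Lemma~\ref{lem:grid}.

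We scan the vertices of $G\setminus A$ by repeatedly removing a vertex of degree at most one from a maximal spanning forest. In each component of $G\setminus A$, the set of unscanned vertices is therefore always connected or empty. We maintain an induced subgraph $H$ of $G$, a set $R\subseteq V(H)$, and the set $U$ of scanned vertices that are still in $H$. Initially $H=G$, $R=V(G)$, and $U=\emptyset$. Only vertices of $U$ are ever deleted from $H$. The invariants are that $\tw(H[U])\leq w$, and that $(H,R)$ has a solution if and only if $(G,V(G))$ has one. Each round is of one of two kinds.

\smallskip\noindent{\bf Case 1:} $\tw(H[U])<w$.
Scan the next vertex and add it to $U$. This raises the treewidth by at most one. If no vertex is left to scan, then $V(H)=U\cup A$, so $\tw(H)<w+2k$. We then decide by Proposition~\ref{prop:courcelle} whether $(H,R)$ has a solution, and stop.

\smallskip\noindent{\bf Case 2:} $\tw(H[U])=w$.
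Let $Q$ be the vertex set of a component of $H[U]$ of treewidth $w$. Let $T$ be the set of unscanned vertices in the component of $G\setminus A$ that contains $Q$. All neighbors of $Q$ in $H$ lie in $A\cup T$, so we can call {\bf Find\_Grid}.

If it returns a flat grid, then the compass has treewidth at most $w$. Call {\bf Find\_Vertex}, delete $v$ from $H$ and from $U$, and replace $R$ by $R'$.

If it returns a forced vertex $a$, then $a$ is also forced in $G$. By Observation~\ref{obs:sub}, a valid tuple $\bar x$ can make $G\boxtimes\bar x$ planar only if $\boxtimes=\vd$ and $a$ occurs in $\bar x$. So we answer {\sf no} if $\boxtimes\neq\vd$. Otherwise we solve the equivalent instance $(G\setminus a,k-1)$ of \prob\ by induction, and stop.

\smallskip
Every round but the last scans or deletes a vertex. Hence there are at most $2n+1$ rounds, each taking time $\Oh_{k,|\varphi|}(n)$, and at most one recursive call. \qed

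\section{Proof of Lemma~\ref{lem:grid}}\label{sec:grid}

For $g\geq3$, the {\em triangulated grid} $\Gamma_g$ is obtained from the grid on $\{1,\ldots,g\}^2$ by adding the diagonals $\{(i+1,j),(i,j+1)\}$ and then making the corner $(g,g)$ adjacent to all other border vertices. It has $3g^2-6$ edges and maximum degree less than $4g$.

\begin{proposition}[\cite{FGT11}]\label{prop:gamma}
There is an integer $c\geq1$ such that every connected planar graph of treewidth at least $cg$ can be contracted to $\Gamma_g$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Choose $g\geq3$ such that
\begin{equation}\label{eq:g}
\Big\lfloor\frac{g-2}{2h+1}\Big\rfloor^2>(2k+1)(8kg+3),
\end{equation}
and set $w=cg$. By Proposition~\ref{prop:gamma}, $Q$ has a partition into $g^2$ connected cells whose adjacency graph is $\Gamma_g$. Such a partition is MSOL-definable, so Proposition~\ref{prop:courcelle} finds one.

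Add to $\Gamma_g$ a new vertex with $d$ neighbors, and suppose that the result becomes planar after deleting at most $j$ old vertices. Each deletion removes at most $4g$ edges. Euler's formula gives $3g^2-6+d-4gj\leq3(g^2+1)-6$, that is,
\begin{equation}\label{eq:euler}
d\leq 4gj+3.
\end{equation}
Since $H\setminus A$ is planar and $T$ is connected or empty, \eqref{eq:euler} with $j=0$ shows that $T$ is adjacent to at most three cells. Suppose that some $a\in A$ is adjacent to more than $8kg+3$ cells. A set $Z$ of at most $2k$ vertices other than $a$ meets at most $2k$ cells. By~\eqref{eq:euler}, the vertex $a$ and the remaining cells form a non-planar minor of $H\setminus Z$. So $a$ is forced, and we return it.

Otherwise at most $(2k+1)(8kg+3)$ cells have a neighbor outside $Q$. By~\eqref{eq:g}, some block of $(2h+1)\times(2h+1)$ cells avoids both these cells and the border of $\Gamma_g$. This block satisfies (F1)--(F3), and we return it.
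\end{proof}

\section{Proof of Lemma~\ref{lem:vertex}}\label{sec:vertex}

We first prove the gluing lemma. We then describe {\bf Find\_Vertex} and show that it is correct.

\subsection{Collars}

A {\em bridge} of a cycle $C$ in a graph $F$ is a chord of $C$, or a component of $F\setminus V(C)$ together with the edges that join it to $C$. Its {\em attachments} are the ends of its edges on $C$. Two bridges {\em overlap} if they share three attachments, or if four distinct vertices of $C$, in cyclic order, are alternately attachments of the one and of the other.

\begin{proposition}[\cite{AP}; see \cite{DETT}]\label{prop:bridges}
A graph with a cycle $C$ is planar if and only if $C\cup B$ is planar for every bridge $B$ of $C$, and the overlap graph of the bridges is bipartite.
\end{proposition}

This is often stated for $2$-connected graphs. The general case follows by passing to the block that contains $C$, since every other block lies within one bridge.

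A {\em collar} of $F$ is a triple $(L^-,L,L^+)$ of disjoint connected sets with two properties. First, all neighbors of $L$ lie in $L^-\cup L^+$. Second, $L$ has a partition into three connected, pairwise adjacent {\em parts}, each adjacent to both $L^-$ and $L^+$.

\begin{lemma}\label{lem:collar}
Let $(L^-,L,L^+)$ be a collar of a graph $F$.
\begin{enumerate}[(a)]
\item If $F$ is planar, then no path of $F\setminus L$ joins $L^-$ to $L^+$.
\item Let $V(F)\setminus L$ be partitioned into non-adjacent sets $X\supseteq L^-$ and $Y\supseteq L^+$. Then $F$ is planar if and only if its {\em inner half} $F[X\cup L\cup L^+]$ and its {\em outer half} $F[L^-\cup L\cup Y]$ are planar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a path, the sets $L^-$ and $L^+$, and the three parts would give a $K_5$-minor.

(b) Suppose that both halves are planar. A component of $F$ that misses $L$ lies in one half, so we may assume that $F$ is connected. Then each component of $F\setminus L$ contains $L^-$ or $L^+$, so $X$ and $Y$ are connected. Take a cycle $C$ in $F[L]$ that meets each of the three parts in a path, and draw the planar graph $F_0=F[L^-\cup L\cup L^+]$ on the sphere.

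The sets $L^-$ and $L^+$ lie on opposite sides of $C$. Indeed, if they lay on the same side, we could erase everything on the other side. What remains of each part is still connected, because the part meets $C$ in a path, and it is still adjacent to $L^-$ and $L^+$. A new vertex on the emptied side, joined to the three parts, would then give a planar graph with a $K_{3,3}$-minor.

So $L^-$ and $L^+$ lie in different bridges of $C$ in $F_0$. The bridges of $C$ in $F$ arise from those in $F_0$ by extending these two bridges by $X$ and by $Y$, respectively. No attachment changes, since no vertex outside $F_0$ is adjacent to $L$. Hence the overlap graph is the same as in $F_0$, and it is bipartite. Moreover, each bridge lies, together with $C$, in one of the halves. By Proposition~\ref{prop:bridges}, $F$ is planar. The converse is clear.
\end{proof}

In a flat grid of radius $h$, the {\em ring} $L_s$ is the union of the cells $V_z$ with $\|z\|=s$. We put $B_s=L_0\cup\cdots\cup L_s$. For $1\leq s<h$, the triple $(L_{s-1},L_s,L_{s+1})$ is a collar: all neighbors of $L_s$ lie in $L_{s-1}\cup L_{s+1}$ by (F2), and we can cut $L_s$ into three arcs of cells that contain $V_{(s,0)}$, $V_{(0,s)}$, and $V_{(-s,0)}$, respectively. The triple remains a collar after a modification by any valid tuple that avoids these three rings.

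\subsection{An algorithm for finding an irrelevant vertex}

Let $q$ be the quantifier rank of $\psi\wedge\pi$. Let $\Theta$ be the list that Proposition~\ref{prop:fv} provides for $q$ and $\ell$. Set
\[
p=(\ell+2)(2r+1)\qquad\text{and}\qquad h=(|\Theta|+1)\,p.
\]

\paragraph{Step 1.}
For $s=0,p,2p,\ldots,h$, let $\Theta_s$ be the set of formulas in $\Theta$ that are satisfied {\sl in the compass $K$} by some tuple with entries in $R\cap B_s$. Compute these sets by Proposition~\ref{prop:courcelle}. They form an increasing chain of $|\Theta|+2$ subsets of $\Theta$, so we find $t$ with
\begin{equation}\label{eq:stable}
\Theta_t=\Theta_{t+p}.
\end{equation}

\paragraph{Step 2.}
Group the rings $L_{t+1},\ldots,L_{t+p}$, from the inside out, into {\em bands} $J_0,\ldots,J_{\ell+1}$. Each band is the union of $2r+1$ consecutive rings. Return $R'=R\setminus J_0$ and any vertex $v$ of the cell $V_{(t+r+1,0)}$, which lies in the middle ring of $J_0$.

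\medskip
Both steps run within the claimed time.

\subsection{Proof of correctness of the algorithm}

Since $R'\subseteq R$, Lemma~\ref{lem:vertex} follows from the next two claims.

\begin{claim}
If $(H,R)$ has a solution, then so does $(H,R')$.
\end{claim}

\begin{proof}
Let $\bar x$ be a solution. It has $\ell$ entries, so it avoids one of the bands $J_1,\ldots,J_{\ell+1}$, say $L_{s-r}\cup\cdots\cup L_{s+r}$. Let $\bar u$ be the subtuple of its entries in $B_s$. By~\eqref{eq:stable}, some tuple $\bar u'$ with entries in $R\cap B_t$ has the same $q$-type in $K$ as $\bar u$. Let $\bar x'$ be obtained from $\bar x$ by substituting $\bar u'$ for $\bar u$. Then $\bar x'$ avoids both $J_0$ and the chosen band. In particular, its entries lie in $R'$. We show that it is a solution.

Let $H^*$ be the disjoint union of $K$ and $H\setminus B_s$. Regard $\bar x$ and $\bar x'$ as tuples of $H^*$ by placing the entries from $B_s$ in the first summand and the other entries in the second. By Proposition~\ref{prop:fv}, they have the same $q$-type in $H^*$. It therefore suffices to show, for both $\bar y\in\{\bar x,\bar x'\}$, that each of $\psi(\bar y)$ and $\pi(\bar y)$ has the same truth value in $H$ as in $H^*$.

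\smallskip\noindent{\em The formula $\psi$.}
The graph $H\setminus L_s$ is the disjoint union of $H[B_{s-1}]$ and $H\setminus B_s$, so it is an induced subgraph of both $H$ and $H^*$. As $\bar y$ avoids the band, (F2) shows that in neither graph does a path of length at most $r$ from $\bar y$ leave this subgraph. Thus $\bar y$ has the same $r$-neighborhood in $H$ and in $H^*$, and the assertion follows from locality. In particular, $\bar x'$ satisfies $\psi$, so it is valid in both graphs.

\smallskip\noindent{\em The formula $\pi$.}
If $\boxtimes\neq\ea$, let $X=B_{s-1}$. If $\boxtimes=\ea$, let $X$ be the vertex set of the component of $(H\boxtimes\bar x)\setminus L_s$ that contains $B_{s-1}$. Let $Y=V(H)\setminus(X\cup L_s)$. Then $L_{s+1}\subseteq Y$; for $\boxtimes=\ea$ this is Lemma~\ref{lem:collar}(a), applied to the planar graph $H\boxtimes\bar x$. No edge of $H$ and no pair of $\bar x$ joins $X$ to $Y$. Neither does a pair of $\bar x'$, because $\bar u$ and $\bar u'$ both lie in $X$. The set $X\setminus B_{s-1}$ is adjacent in $H$ to none of $B_{s-1}$, $L_s$, and $Y$. It is therefore a union of components of $H$, disjoint from $K$.

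Apply Lemma~\ref{lem:collar}(b) to $H\boxtimes\bar y$, with the collar $(L_{s-1},L_s,L_{s+1})$ and with what remains of $X$ and $Y$ after the modification. Call the inner half $I(\bar y)$. The outer half is the same for $\bar x$ and $\bar x'$, and it is planar as a subgraph of $H\boxtimes\bar x$.

Now apply the lemma to $H^*\boxtimes\bar y$, with the same collar taken in $K$. As the inner side, take $B_{s-1}$ in the first summand together with $X\setminus B_{s-1}$ in the second. The inner half is again $I(\bar y)$. The outer half is the disjoint union of a subgraph of $K$ and a subgraph of the previous outer half, so it is planar too.

Hence each of $H\boxtimes\bar y$ and $H^*\boxtimes\bar y$ is planar if and only if $I(\bar y)$ is planar.
\end{proof}

\begin{claim}
The pairs $(H,R')$ and $(H\setminus v,R')$ have the same solutions.
\end{claim}

\begin{proof}
The cells $V_z$ with $\|z-(t+r+1,0)\|\leq r$ lie in $J_0$. They form a flat grid of radius $r\geq3$ that avoids $R'$ and has $v$ in its central cell. Let $L'_0,\ldots,L'_r$ be its rings, and let $\bar x$ be a tuple with entries in $R'$. By (F2), $v$ is at distance more than $r$ from $\bar x$. So $\psi(\bar x)$ has the same truth value in $H$ and in $H\setminus v$.

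Suppose that it is true, so that $\bar x$ is valid. If $H\boxtimes\bar x$ is planar, then so is its subgraph $(H\setminus v)\boxtimes\bar x$. For the converse, apply Lemma~\ref{lem:collar}(b) to $H\boxtimes\bar x$, with the collar $(L'_1,L'_2,L'_3)$ and $X=L'_0\cup L'_1$. The inner half is a subgraph of the planar graph $K$, and the outer half is a subgraph of $(H\setminus v)\boxtimes\bar x$.
\end{proof}

This completes the proof of Lemma~\ref{lem:vertex}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
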